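\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\FN}{\mathbf{F}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\IPrm}{\mathrm{IP}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lab}{lab}
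\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension Dependence of Filling Norms]{On the Dimension Dependence of Integral and Normal Filling Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work shows that the gap between the integral and the normal Plateau problem grows at least like a power of the ambient dimension. For every $k\geq2$ we construct an integral $k$-cycle $T$ in $\R^d$ whose least filling mass exceeds that of $2T$ by a factor $c(d-k)^\alpha$, where $c,\alpha>0$ are absolute constants. For curves we obtain the factor $c\log d$. These bounds apply to the constant in R.~Young's inequality for multiples of cycles and to the constants in the recently established equivalence of the integral and normal filling and flat norms.
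\end{abstract}

\maketitle

\section{Introduction}

The theory of Federer and Fleming \cite{FF} offers two formulations of the Plateau problem, one with integer and one with real multiplicities. For a cycle $T\in\Irm_k(\R^d)$, their values are the \textbf{integral} and the \textbf{normal filling norm}
\begin{align*}
\FI^\circ(T)&:=\inf\{\Mbf(S):S\in\Irm_{k+1}(\R^d),\ \partial S=T\},\\
\FN^\circ(T)&:=\inf\{\Mbf(S):S\in\Nrm_{k+1}(\R^d),\ \partial S=T\}.
\end{align*}
The second is the homogenised form of the first: Federer \cite[5.8]{Federer74} proved that $\FI^\circ(mT)/m\to\FN^\circ(T)$ as $m\to\infty$. Bonicatto, Rindler, and Turnbull \cite[Section 5]{BRT} recover this formula from their strict approximation of normal currents by rational ones, which they develop for the homogenisation of dislocations. It is then natural to ask what it costs to remove the denominators from a rational filling.

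That there is a cost was discovered by L.~C.~Young \cite{LCYoung}, who found a curve in $\R^4$ with $\FI^\circ(2T)<2\FI^\circ(T)$; see also Morgan \cite{Morgan} and White \cite{White}. Upper bounds came much later. R.~Young \cite{RYoung} proved that
\begin{equation}\label{Young}
\FI^\circ(T)\leq C(k,d)\cdot\FI^\circ(2T).
\end{equation}
Very recently, Gennaioli, Marinucci, Rindler, and Turnbull \cite{GMRT} built on his work to show that
\begin{equation}\label{GMRT}
\FI^\circ(T)\leq C(k,d)\cdot\FN^\circ(T),
\end{equation}
which answers \cite[Problem 1.13(c)]{Arcata}. Both proofs use cubical grids in $\R^d$, and their constants depend on $d$. By contrast, the isoperimetric inequality, which was also first proved with grids, holds with a constant independent of $d$ \cite{Almgren}. We are not aware of a published lower bound for the constants in \eqref{Young} and \eqref{GMRT} that tends to infinity with $d$.

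In the present paper we show that these constants grow at least polynomially, already for two-dimensional cycles:

\begin{theorem}\label{tm:Power}
There are absolute constants $c,\alpha>0$ with the following property: For $2\leq k<d$, there is a non-zero integral polyhedral cycle $T\in\IPrm_k(\R^d)$ with
\[
\FI^\circ(T)\geq c\,(d-k)^{\alpha}\cdot\FI^\circ(2T).
\]
\end{theorem}

For curves, the setting of L.~C.~Young's example, the same construction gives a logarithm:

\begin{theorem}\label{tm:Log}
There is an absolute constant $c>0$ with the following property: For $d\geq2$, there is a non-zero cycle $T\in\IPrm_1(\R^d)$ with
\[
\FI^\circ(T)\geq c\log d\cdot\FI^\circ(2T).
\]
\end{theorem}

In particular, neither \eqref{Young} nor \eqref{GMRT} holds in an infinite-dimensional Hilbert space, for any $k\geq1$. Our exponent $\alpha$ is very small, and we do not prove matching upper bounds.

The next result records some consequences. We use the notation of \cite{BRT} for flat norms and for space-time trajectories.

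\begin{corollary}\label{cr:Main}
Let $1\leq k<d$. Set $\Lambda:=c\log d$ if $k=1$ and $\Lambda:=c(d-k)^\alpha$ otherwise. There is a non-zero cycle $T\in\IPrm_k(\R^d)$, supported in the closed unit ball $K$, for which the following conclusions hold:
\begin{enumerate}
\item We have $\FI^\circ(T)\geq\Lambda\cdot\FN^\circ(T)$ and $\FI_K(T)\geq\Lambda\cdot\FN_K(T)$.
\item There is $Q\in\IPrm_{k+1}(\R^d)$ with $\partial Q=2T$ such that every cycle in $Q+2\,\Irm_{k+1}(\R^d)$ has mass at least $(\Lambda-1)\Mbf(Q)$.
\item There is a half-integral space-time trajectory $S_0$ from $0$ to $T$ such that every integral space-time trajectory $S$ from $0$ to $T$ satisfies $\Var(S)\geq\Lambda\cdot\Var(S_0)$.
\end{enumerate}
\end{corollary}

We now outline the proof. It suffices to treat $k\in\{1,2\}$. As in L.~C.~Young's example, $T$ is a cut along which a non-orientable $(k+1)$-dimensional complex $X$ becomes orientable, so that $X$ itself fills $2T$. Our complex consists of $N$ unit cubes, and every such cut has size comparable to $N$. We place $X$ in $\R^d$ in such a way that a neighbourhood of radius comparable to a large number $R$ still detects the homology class of $T$. A filling of $T$ must leave this neighbourhood. We show that its slice at distance $r$ has mass at least $cN/r$ if $k=1$ and at least $cN$ if $k=2$. Integration in $r$ gives the factors $\log R$ and $R$.

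The main difficulty is to achieve this with $d\leq R^C$. Homology covers provide embeddings of the required kind in Hilbert space, as in the work of Arzhantseva, Guentner, and \v{S}pakula \cite{AGS}. However, their size is doubly exponential, so that dimension reduction leaves $d$ exponentially large. We use a much smaller cover, defined by a linear sketch of polynomial size. The idea of shortening a construction in this way comes from the short code of Barak et al.\ \cite{ShortCode}, and from the link between locally testable codes and embeddings of Cayley graphs found by Gopalan, Vadhan, and Zhou \cite{GVZ}. The Reed--Muller codes used in \cite{ShortCode} have quasi-polynomial size in our range of parameters, so we need a different sketch.

The sketch is built in Section \ref{s:Charges}. In Section \ref{s:Complex} we use it to construct $X$, and in Section \ref{s:Cycles} we define $T$ and prove the slice estimates. The proofs of the main results are completed in Section \ref{s:Proofs}.

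\section{Preliminaries}

We refer to \cite[Chapter 4]{Federer69} for currents. The letters $c,C$ denote positive absolute constants which may change from line to line. For a current $Z$ of positive dimension, $\cone Z$ is the cone over $Z$ with vertex $0$. Thus $\partial\cone Z=Z-\cone\partial Z$, and $\Mbf(\cone Z)\leq r\Mbf(Z)$ if $\supp Z\subset\overline B(0,r)$. By \cite[Proposition 3.15]{BRT}, if $T$ is an integral polyhedral cycle, then the infimum defining $\FI^\circ(T)$ may be taken over integral polyhedral chains.

\subsection{Subsets of Hilbert Space}
We shall use Kirszbraun's theorem: A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends with the same Lipschitz constant. After composing with the nearest-point projection, the same is true for a closed convex target. We also need the following form of dimension reduction:

\begin{lemma}\label{lm:JL}
Let $P$ be a finite subset of a Hilbert space with $|P|\geq2$, and take $R>0$. Then there is $u:P\to\R^d$ with $d\leq C\log|P|$ and
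\[
\min\{|a-b|,R\}\leq|u(a)-u(b)|\leq C\min\{|a-b|,R\}\quad\text{for $a,b\in P$}.
\]
\end{lemma}

\begin{proof}
The Gaussian kernel is positive definite, so $R(1-e^{-|a-b|^2/R^2})^{1/2}$ is a Hilbertian metric. It is comparable to $\min\{|a-b|,R\}$. By the Johnson--Lindenstrauss lemma \cite{JL}, it embeds with distortion $2$ in dimension at most $C\log|P|$.
\end{proof}

\subsection{A Coupling}
The coupling below is the correlated sampling procedure of \cite{KT02,Holenstein}. We need it for triples.

\begin{lemma}\label{lm:Coupling}
Let $(\mu_y)_y$ be a finite family of probability measures on a finite set $\Omega$. Then there are random variables $\omega_y\in\supp\mu_y$ such that, for all $y_0,y_1,y_2$,
\[
\mathbb P(\omega_{y_0},\omega_{y_1},\omega_{y_2}\text{ are distinct})\leq\bigl(\|\mu_{y_0}-\mu_{y_1}\|_1+\|\mu_{y_0}-\mu_{y_2}\|_1\bigr)^2.
\]
\end{lemma}

\begin{proof}
Take a sequence of independent uniform points of $\Omega\times[0,1]$. Let $\omega_y$ be the first coordinate of the first point lying below the graph of $\mu_y$. Set $m:=\min_i\mu_{y_i}$ and $M:=\max_i\mu_{y_i}$, and consider the first two points below the graph of $M$. If one of them lies below the graph of $m$, then the three variables take at most two values. The probability that neither does is $(\|M-m\|_1/\|M\|_1)^2$, and $\|M\|_1\geq1$.
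\end{proof}

\section{Sparse Charges}\label{s:Charges}

A \textbf{charge} on a finite set is an $\F_3$-valued function $\mu$ on it. We write $|\mu|$ for the cardinality of its support, and we push charges forward by summing over fibres. A map $h$ \textbf{isolates} a point of a set $\Acal$ if no other point of $\Acal$ has the same image. At most $2(|\Acal|-|h(\Acal)|)$ points are not isolated. If $h$ isolates a point $a$ of $\supp\mu$, then $h_*\mu(h(a))=\mu(a)\neq0$.

Let $E$ be a finite vector space over a prime field $\F_q$. A \textbf{view} of $E$ is a linear map $v$ on $E$, and its dimension is that of $v(E)$. Given a family $\Vcal$ of views, charges $\mu_v$ on $v(E)$, $v\in\Vcal$, are \textbf{compatible} if $\mu_{v'}=\phi_*\mu_v$ whenever $v'=\phi\circ v$. We call $\Vcal$ \textbf{$(b,b')$-rigid} if, for all compatible charges with $|\mu_v|\leq b$, there is a charge $\mu$ on $E$ with $|\mu|\leq b'$ and $v_*\mu=\mu_v$ for $v\in\Vcal$.

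Throughout this section, $\kappa$ is a sufficiently large integer. We set
\[
B:=\kappa^{300},\qquad\lambda:=\log B,\qquad\eps:=\lambda^{-4},
\]
choose a prime $q\in[\lambda^{20},2\lambda^{20}]$, and set $s:=\lceil5\lambda/\log q\rceil$. Notice that $4\leq s\leq\lambda$ and $B^5\leq q^s\leq B^6$. We shall prove the following result:

\begin{theorem}\label{tm:Sketch}
Let $E=\F_q^\kappa$.
\begin{enumerate}
\item There is a family $\Hcal$ of at most $\kappa^{22}$ views of dimension at most $20s+1$ such that, if $\Acal\subset E$ and $|\Acal|\leq B^2$, then a uniformly random $h\in\Hcal$ isolates on average at least half of the points of $\Acal$.
\item Every family $\Lcal$ of at most $\kappa^{26}$ views of dimension at most $21s$ is contained in a $(B,B^2/4)$-rigid family of at most $\kappa^{224}$ views, each of which takes at most $B^C$ values.
\end{enumerate}
\end{theorem}

It will be essential that the number of views in (2) is much smaller than $B$.

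\subsection{A Polynomial Code}
Fix integers $1\leq D\leq\lambda^2$ and $3\leq e\leq\lambda$. Let $\Sigma$ be the space of polynomials in $\F_q[t]$ of degree at most $Ds$. Let $\Ccal$ be the space of maps $\F_q\to\Sigma$ of the form
\begin{equation}\label{Code}
x\mapsto\sum_{l=0}^Dc_l(t)(t-x)^{ls},\qquad\deg c_l\leq(D-l)s.
\end{equation}
These maps are polynomials in $x$ of degree at most $Ds<q$, and they determine the coefficients $c_l$. The first step of the next proof is the argument of Kalev and Ta-Shma \cite{KTS}.

\begin{lemma}\label{lm:Isolation}
Let $m\in\N$ and take $\Acal\subset\Ccal^m$ with $|\Acal|\leq B^2$. If $x\in\F_q$ is uniformly random, then
\[
\Ex\,|\{F(x):F\in\Acal\}|\geq(1-\eps)|\Acal|.
\]
\end{lemma}

\begin{proof}
Set $h:=\lceil\sqrt q\rceil$ and $\eps_0:=(s+1)hDs/q\leq4\lambda^{-6}$. We first show that a non-empty set $\Acal_0\subset\Sigma$ with $|\Acal_0|\leq B^2$ has on average at least $(1-\eps_0)|\Acal_0|$ residues modulo $(t-x)^s$. The residue of $f$ corresponds to the jet $(x,f(x),\dots,f^{(s-1)}(x))$. Since $h^{s+1}>qB^2$, there is a non-zero polynomial $Q_0(X,Y_0,\dots,Y_{s-1})$, of degree less than $h$ in each variable, which vanishes on all jets of elements of $\Acal_0$. For $f\in\Acal_0$, the polynomial $Q_0[f]:=Q_0(t,f,\dots,f^{(s-1)})$ has degree at most $\eps_0q<q$, so it is zero.

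Let $Q_{i+1}$ be the derivative of $Q_i$ with respect to the highest $Y$-variable occurring in it. This sequence ends with a non-zero polynomial in $X$ alone. For $f\in\Acal_0$, let $i$ be minimal with $Q_{i+1}[f]\neq0$, and call $x$ good for $f$ if $Q_{i+1}[f](x)\neq0$. All but $\eps_0q$ points are good for $f$. The jet at a good point determines $i$. By repeatedly differentiating the identity $Q_i[f]=0$, we see that it also determines all derivatives of $f$ at $x$, and hence $f$, because $\deg f<q$. So the polynomials for which $x$ is good have distinct residues, and the claim follows.

Now list the coefficients in \eqref{Code} of each element of $\Acal$, component by component and with $l$ increasing. If two elements have the same value at $x$, then the first entries at which their lists differ are congruent modulo $(t-x)^s$. Arrange the lists in a prefix tree. At each node, order the children so that the numbers $m_1\geq m_2\geq\cdots$ of lists below them decrease, and order $\Acal$ lexicographically. Call a child repeated if it is congruent to an earlier sibling. By the first step, the expected number of repeated children among the first $i$ is at most $2\eps_0(i-1)$. Summation by parts bounds the expected number of lists below repeated children of this node by $2\eps_0\sum_{i\geq2}m_i$.

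Each list passes through a child other than the first at most $\log_2|\Acal|$ times. Each element that shares its value with an earlier element lies below a repeated child. The expected number of such elements is therefore at most $2\eps_0\log_2(B^2)|\Acal|\leq\eps|\Acal|$.
\end{proof}

A \textbf{face} is a subset $\Phi\subset\F_q^e$ obtained by fixing some of the coordinates, and a line is a face of dimension one. Let $V_\Phi$ be the space of maps $\Phi\to\Sigma$ whose restriction to every line belongs to $\Ccal$, and write $V$ for this space when $\Phi=\F_q^e$. We record three facts:
\begin{enumerate}
\item[(a)] The space $V$ contains the constants, and it contains $P((t-x_1)^s,\dots,(t-x_e)^s)$ for every polynomial $P$ over $\F_q$ of total degree at most $D$. So $\dim V\geq\binom{D+e}{e}$.
\item[(b)] An element of $\Ccal$ is determined by $D+1$ of its values. So $\dim V_\Phi\leq(D+1)^2(Ds+1)$ if $\dim\Phi\leq2$.
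\item[(c)] Lemma \ref{lm:Isolation} applies to subsets of $V_\Phi^m$ when one more coordinate is fixed. By iteration, a charge $\mu$ on $V_\Phi^m$ with $|\mu|\leq B^2$ vanishes if its pushforwards under all point evaluations vanish.
\end{enumerate}

\subsection{Gluing}
The following result is a version for charges of the test for product codes by hyperplanes in three directions (see \cite{BSS}).

\begin{lemma}\label{lm:Gluing}
Suppose that $2^{e+2}b\leq B^2$. For each face $\Phi$ of dimension at most two, let $\mu_\Phi$ be a charge on $V_\Phi$ with $|\mu_\Phi|\leq b$, and suppose that these charges are compatible under restriction. Then they are induced by a charge $\mu$ on $V$ with $|\mu|\leq2^eb$.
\end{lemma}

\begin{proof}
We proceed by induction on the dimension of the face. Let $\dim\Phi\geq3$ and suppose that the proper faces of $\Phi$ carry compatible charges of size at most $b'\leq B^2/3$. It suffices to find a charge on $V_\Phi$ of size at most $2b'$ which induces them.

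Choose three of the free coordinates of $\Phi$, and give them independent uniform values $x,y,z$. We write $\mu_x$, $\mu_{xy}$, and so on for the charges on the faces where the indicated coordinates are fixed. By Lemma \ref{lm:Isolation}, fixing a further coordinate fails to isolate on average at most a fraction $2\eps$ of a support. Thus $\Ex|\mu_y|\geq\Ex|\mu_{xy}|\geq(1-2\eps)\Ex|\mu_x|$. By symmetry, the averages $\Ex|\mu_x|$, $\Ex|\mu_y|$, $\Ex|\mu_z|$ agree up to a factor $2$. Suppose that they are positive.

Say that $P\in\supp\mu_z$ extends along $(x,y)$ if the following conditions hold:
\begin{enumerate}
\item[(i)] The restriction to the face $xz$ isolates $P$, and exactly one $P_x\in\supp\mu_x$ agrees with $P$ on this face. The same holds for $yz$, with an element $P_y\in\supp\mu_y$.
\item[(ii)] The maps $P_x$ and $P_y$ agree on the face $xy$.
\end{enumerate}
In this case $\mu_y(P_y)=\mu_z(P)$. The number of $P$ violating (i) is at most the total number of non-isolated support points for the four restrictions $z\to xz$, $x\to xz$, $z\to yz$, $y\to yz$.

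On the set where (i) holds, the maps $P\mapsto P_x$ and $P\mapsto P_y$ are injective. If $P_x$ and $P_y$ are isolated by $x\to xy$ and $y\to xy$, then their restrictions lie in $\supp\mu_{xy}$ and agree on $xyz$. So they coincide unless they are not isolated by $xy\to xyz$. Adding up these seven contributions, we see that on average at most $28\eps\,\Ex|\mu_z|$ elements fail to extend. We can therefore fix $z$ and $P\in\supp\mu_z$ which extends along all but a fraction $28\eps$ of the pairs $(x,y)$.

Choose distinct values $x_0,\dots,x_{Ds}$, for each of which at most a fraction $56\eps$ of the $y$ fail. Let $F:\Phi\to\Sigma$ be the polynomial of degree at most $Ds$ in $x$ which interpolates the $P_{x_i}$. Since $56\eps(Ds+1)\leq1/4$, the restriction of $F$ to the face $y$ equals $P_y$ for at least three quarters of the values $y$.

We claim that $F\in V_\Phi$. On lines that are not in the $x$-direction, this follows by linearity. The restriction of $F$ to a line in the $x$-direction depends polynomially on $y$, with degree at most $Ds$. It belongs to $\Ccal$ for more than $Ds$ values of $y$, and hence for all of them.

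Now subtract the restrictions of the one-point charge $\mu_z(P)\delta_F$ from the charges on the proper faces of $\Phi$. The result is compatible, each size grows by at most one, and $\Ex|\mu_y|$ drops by at least $1/2$. After at most $2b'$ such steps, during which all sizes are at most $3b'$, every $\mu_y$ is zero. Then the charges at all points vanish, and by (c) so do all the others. The sum of the subtracted charges is the required charge on $V_\Phi$.
\end{proof}

\begin{proposition}\label{pp:OneLevel}
Let $\dim E\leq\binom{D+e}{e}$ and let $\Lcal$ be a family of views of $E$ of dimension at most $Ds+1$. Then $\Lcal$ is contained in a family $\Vcal$ of at most $q^{4e}(|\Lcal|+1)$ views, of dimension at most $3(D+1)^2(Ds+1)$, which is $(b,2^eb)$-rigid whenever $2^{e+2}b\leq B^2$.
\end{proposition}

\begin{proof}
By (a), we may assume that $E\subset V$. Extend the members of $\Lcal$ to linear maps $V\to\Sigma$. Add to them at most $\dim V\leq q^e(Ds+1)$ linear maps $V\to\Sigma$ whose common kernel is $E$. Each map $\ell$ in this list has the form $\ell(F)=\sum_{a\in\F_q^e}\ell_a(F(a))$ with linear $\ell_a:\Sigma\to\Sigma$.

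We compute $\ell$ with three registers $(F,G,H)\in V^3$, starting from $(F,0,0)$. For each $a$ in turn, we set $G:=F$, freeze the variables of $G$ one at a time until $G$ is the constant $F(a)$, and then replace $(F,G,H)$ by $(F,0,H+\ell_a\circ G)$. This gives linear maps $M_j:V\to V^3$, where $0\leq j\leq J=(e+2)q^e$, with
\[
M_0F=(F,0,0),\qquad M_JF=(F,0,\ell(F)).
\]
For each $j<J$ there is a direction such that, on every line in this direction, $M_{j+1}F$ is a fixed linear function of the restriction of $M_jF$ to that line. Let $\Vcal$ consist of $\Lcal$, of the restrictions of $M_0F$ to faces of dimension at most two, and of the restrictions of all $M_jF$, for all $\ell$, to points and lines. The bound on $|\Vcal|$ follows by counting, and the bound on the dimensions follows from (b).

Take compatible charges of size at most $b$. Lemma \ref{lm:Gluing} gives a charge $\mu$ on $V$, with $|\mu|\leq2^eb$, which induces those belonging to $M_0$. Suppose that $\mu$ induces the charges belonging to $M_j$. Then it induces those of $M_{j+1}$ on the lines in one direction, hence at all points, and hence, by (c), on all lines. So $\mu$ induces the charges belonging to every $M_j$. It also induces those of $\Lcal$, since $\ell$ factors through a point evaluation of $M_J$.

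Finally, suppose that $\ell$ vanishes on $E$. Then $M_J=M_0$ on $E$, so their point charges coincide. By (c), we have $(M_J)_*\mu=(M_0)_*\mu$. Since $M_J$ is injective, $\ell$ vanishes on $\supp\mu$. Hence $\supp\mu\subset E$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:Sketch}}
We apply Proposition \ref{pp:OneLevel} twice, in the manner of proof composition \cite{AS}. The outer parameters are $D:=\lfloor\lambda^2\rfloor$ and $e:=\lceil\log\kappa/\log\lambda\rceil$. They satisfy
\[
\binom{D+e}{e}\geq\lambda^e\geq\kappa,\qquad q^e\leq\kappa^{21},\qquad3(D+1)^2(Ds+1)\leq\lambda^8.
\]
The inner parameters are $D'\in\{20,21\}$ and $e':=\lceil\sqrt\lambda\rceil$. They satisfy $\binom{D'+e'}{e'}\geq\lambda^8$ and $q^{e'}=\kappa^{o(1)}$.

For (1), embed $E$ in the outer space $V$ and evaluate at a point. Then embed the outer space $\Sigma$ in the inner space $V$ with $D'=20$ and evaluate at a point again. This gives $q^{e+e'}\leq\kappa^{22}$ views. By Lemma \ref{lm:Isolation}, we have $\Ex|h(\Acal)|\geq(1-\eps)^{e+e'}|\Acal|\geq\frac34|\Acal|$, and (1) follows.

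For (2), let $\Vcal_0\supset\Lcal$ be given by Proposition \ref{pp:OneLevel} with the outer parameters, so that $|\Vcal_0|\leq\kappa^{111}$. For $v\in\Vcal_0$, choose at most $q^{e'}$ views of $v(E)$, of dimension at most $21s$, which do not all annihilate any non-zero charge of size at most $B^2$. By (c), inner point evaluations will do; if $v\in\Lcal$, we take the identity instead. Call these the tests of $v$.

Apply Proposition \ref{pp:OneLevel} with $(21,e')$ to $v(E)$ and to the tests of all $v'\in\Vcal_0$ which factor through $v$. We obtain a family $\Vcal_v$ of at most $\kappa^{113}$ views, each with at most $q^{Cs}\leq B^C$ values. Regard these as views of $E$, and let $\Vcal$ be their union. Then $\Lcal\subset\Vcal$ and $|\Vcal|\leq\kappa^{224}$.

Take compatible charges of size at most $B$ on $\Vcal$. For each $v\in\Vcal_0$, those on $\Vcal_v$ are induced by a charge $\mu_v$ on $v(E)$ of size at most $2^{e'}B$. If $v'=\phi\circ v$, then the tests of $v'$ annihilate $\phi_*\mu_v-\mu_{v'}$, so the $\mu_v$ are compatible. They are therefore induced by a charge on $E$ of size at most $2^{e+e'}B\leq B^2/4$. \qed

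\section{A Family of Non-Orientable Complexes}\label{s:Complex}

In this section and the next, we fix $k\in\{1,2\}$ and set $n:=k+1$.

\subsection{A Tree of Cubes}
Let $W$ be the free product of $2n$ groups of order two, with generators $\sigma_{ij}$, where $1\leq i\leq n$ and $j\in\{0,1\}$. Let $\Tcal$ be the tree with vertex set $W$ and edges $[g,g\sigma_{ij}]$. We glue cubes along $\Tcal$ by reflections:
\[
\tilde X:=(W\times[0,1]^n)/{\sim},\qquad(g,x)\sim(g\sigma_{ij},x)\quad\text{if $x_i=j$}.
\]
This space is built by attaching one cube at a time along one facet. By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, it is a $\mathrm{CAT}(0)$ cube complex. If we identify $[0,1]^n$ with a compact cube in the Klein model of hyperbolic space, the same argument gives a bi-Lipschitz equivalent $\mathrm{CAT}(-1)$ metric. Both metrics are $W$-invariant and complete \cite[Chapter I.7]{BH}.

Let $W_i$ be generated by the $\sigma_{lj}$ with $l\neq i$. A \textbf{wall} is a coset $w=gW_i$; it spans a subtree of $\Tcal$. We write $\Wcal$ for the set of walls. Define a continuous function $\xi_w:\tilde X\to[0,1]$ by setting $\xi_w=x_i$ on the cubes of $w$, and $\xi_w=j$ on each branch which leaves $w$ through an edge of type $\sigma_{ij}$. The sets $\{\xi_w=1/2\}$ are the hyperplanes of $\tilde X$. Write $\xi:=(\xi_w)_w$. The edge distance in a $\mathrm{CAT}(0)$ cube complex counts separating hyperplanes \cite{Sageev}, so
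\begin{equation}\label{EdgeDist}
\text{two vertices $v,v'$ of $\tilde X$ are at edge distance $|\xi(v)-\xi(v')|^2$}.
\end{equation}
Let $o$ be the vertex $(1,0)$ of $\tilde X$. A \textbf{pattern} is an element $z\in\{0,1\}^{\Wcal}$ which differs from $\xi(o)$ at finitely many walls. The group $W$ acts on patterns, and $\xi$ is equivariant.

The main result of this section is the following:

\begin{proposition}\label{pp:Cover}
Let $L\in\N$ be sufficiently large. There is a subgroup $\Pi\subset W$ which acts freely on $\Tcal$, with finite quotient graph $G:=\Pi\backslash\Tcal$ on $N$ vertices, such that the following conclusions hold:
\begin{enumerate}
\item The girth of $G$ exceeds $L$, and $\log N\leq L^C$.
\item Every two-colouring of the vertices of $G$ has at least $cN$ monochromatic edges.
\item There is a map $\varphi$ from the vertices of $G$ to a Hilbert space with
\[
\tfrac12\min\{\dist_G(g,g'),L\}\leq|\varphi(g)-\varphi(g')|^2\leq2\dist_G(g,g').
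\]
\item There is a $\Pi$-invariant map $\psi$ from the patterns to a finite subset of a Hilbert space with $|\psi(z)-\psi(z')|\leq|z-z'|$. If $z$ and $z'$ differ at no more than $L$ walls, all of which meet one ball of radius $L/2$ in $\Tcal$, then $|\psi(z)-\psi(z')|^2\geq\frac12|z-z'|^2$.
\end{enumerate}
\end{proposition}

\subsection{Congruence Quotients}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and set $m_i:=\sum_{l\neq i}e_l$. We let $W$ act on $\Z^n$ by
\[
\sigma_{ij}e_i:=-e_i+6(-1)^jm_i,\qquad\sigma_{ij}e_l:=e_l\quad\text{for $l\neq i$}.
\]
Choose a prime $p\equiv1\pmod4$ with $13^L<p\leq2\cdot13^L$. Let $\Pi_0$ be the kernel of $W\to\mathrm{PGL}_n(\F_p)$ and set $G_0:=\Pi_0\backslash\Tcal$. The \textbf{label} $\lab(w)$ of a wall $w=gW_i$ consists of $i$ and the line in $\F_p^n$ spanned by $ge_i$. It is well defined and $\Pi_0$-invariant.

We shall use the following known results. If a finite symmetric subset of $\mathrm{SL}_n(\Z)$ generates a Zariski dense subgroup of $\mathrm{SL}_n$, then its reduction generates $\mathrm{SL}_n(\F_p)$ for all large $p$ \cite{MVW}, and the resulting Cayley graphs have a uniform spectral gap \cite{BV}.

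\begin{lemma}\label{lm:Base}
The girth of $G_0$ exceeds $L$, and distinct walls which meet one ball of radius $L/2$ have distinct labels. For large $L$, the vertex set of $G_0$ is $\mathrm{PSL}_n(\F_p)$, and every complex function $f$ on it satisfies
\begin{equation}\label{Gap}
\sum_{\text{edges }[g,g']}|f(g)+f(g')|^2\geq c\sum_g|f(g)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $g\in W$ as a product of non-trivial syllables from the dihedral groups $\langle\sigma_{i0},\sigma_{i1}\rangle$, with consecutive syllables in different groups. Right multiplication by a syllable of index $i$ changes only the $i$-th column of a matrix. Up to sign, it adds to this column a non-zero integer multiple of six times the sum of the other columns. Since $6\cdot\frac34-\frac14\geq4$, induction shows that after each syllable the changed column is at least four times as long as every other column.

So if $g\notin W_i$, the primitive vector $ge_i$ has length greater than one and is not parallel to $e_i$. If $g$ also has word length at most $L$, then its entries are bounded by $13^L<p$, and the same is true modulo $p$. The first two claims follow.

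The subgroup $W^+$ of words of even length maps to $\mathrm{SL}_n(\Z)$. The matrix of $\sigma_{i1}\sigma_{i0}$ is $I+12N_i$, where $N_i:=m_ie_i^{\top}$ satisfies $N_i^2=0$. Hence the Lie algebra of the Zariski closure of $W^+$ contains the $N_i$. For $n=2$, these generate $\mathfrak{sl}_2$. For $n=3$ and distinct $i,j,l$, we have
\begin{align*}
[N_i,N_j]&=m_ie_j^\top-m_je_i^\top,\\
[N_i,[N_j,N_l]]&=(m_ie_l^\top+m_le_i^\top)-(m_ie_j^\top+m_je_i^\top).
\end{align*}
The $m_i$ form a basis, so these matrices and the $N_i$ span a space of dimension eight. Thus $W^+$ is Zariski dense. Since $-1$ is an $n$-th power in $\F_p$, both $W$ and $W^+$ have image $\mathrm{PSL}_n(\F_p)$.

Let $\mathcal E$ be the left-hand side of \eqref{Gap}, and let $\bar f$ be the mean of $f$. For any two generators $\sigma,\sigma'$, we have $\sum_g|f(g)-f(g\sigma\sigma')|^2\leq C\mathcal E$. The spectral gap for $W^+$ gives $\sum_g|f(g)-\bar f|^2\leq C\mathcal E$. The mean of $f(g)+f(g\sigma)$ is $2\bar f$, so we also have $\sum_g|\bar f|^2\leq C\mathcal E$. This proves \eqref{Gap}.
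\end{proof}

\subsection{Proof of Proposition \ref{pp:Cover}}
Represent each vertex of $G_0$ by its lexicographically least matrix in $\mathrm{SL}_n(\F_p)$, and orient the edges by the lexicographic order. To an oriented edge $[g,g']$ of type $\sigma_{ij}$ we attach four bit strings. The first two are $g$ and $g'$. The last two are $\lab(gW_i)$ and $\lab(g'W_i)$ if $j=1$, and they are zero if $j=0$.

A Boolean circuit of size polynomial in $\log p$, with gates of fan-in at most two, recognises the oriented edges and computes these strings (see \cite[Chapter 6]{AB}). We identify an edge with the list of the values of all wires of this circuit. The edge set then becomes a subset of $E=\F_q^\kappa$, where $L\leq\kappa\leq L^C$ and $q$ is as in Section \ref{s:Charges}. It is cut out by conditions each of which involves at most three coordinates. After padding with zeros, the four strings are given by linear maps $\pi_1,\dots,\pi_4:E\to E$. A $1$-chain $x$ of $G_0$ with coefficients in $\F_3$ is now a charge on $E$, and $\partial x=(\pi_2)_*x-(\pi_1)_*x$.

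Take $\Hcal$ from Theorem \ref{tm:Sketch}. Let $\Lcal$ consist of the views $h$, the views $h\circ\pi_i$, and the views formed by $h$ together with any three coordinates, for $h\in\Hcal$. Let $\Vcal\supset\Lcal$ be the rigid family given by the theorem. For a charge $x$ on $E$, set
\[
\|x\|:=\frac1{|\Vcal|}\sum_{v\in\Vcal}|v_*x|+\frac1{|\Hcal|}\sum_{h\in\Hcal}|h_*x|\leq2|x|.
\]
Weighted Hamming distances are squares of Euclidean distances, as one sees by placing $\F_3$ at the corners of an equilateral triangle. So $\|x-x'\|^{1/2}$ is a Hilbertian pseudometric.

\smallskip
\emph{Claim.} If $x$ is a $1$-chain with $\|x\|\leq L$ and $|\partial x|\leq2$, then there is a $1$-chain $x'$ with
\[
\|x-x'\|=0,\qquad|x'|\leq2\|x\|,\qquad\partial x'=\partial x.
\]
Indeed, $|v_*x|\leq L|\Vcal|\leq B$ for every $v\in\Vcal$. So there is a charge $x'$ on $E$ with $\|x-x'\|=0$ and $|x'|\leq B^2/4$. By Theorem \ref{tm:Sketch}(1), we have $|x'|\leq2\|x'\|=2\|x\|$.

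Let $x''$ be the part of $x'$ outside the edge set. Then $x''$ has the same pushforwards under $\Vcal$ as the $1$-chain $x-(x'-x'')$. If $x''\neq0$, then some $h\in\Hcal$ isolates a point of $\supp x''$, and this point violates a condition on three coordinates. Under the view formed by $h$ and these coordinates, $x''$ charges a value which no edge takes. This is a contradiction, so $x'$ is a $1$-chain. Finally, $\partial x-\partial x'$ has size at most $B^2$ and is annihilated by every $h\in\Hcal$, so it is zero. This proves the claim.

\smallskip
For $g\in W$, let $x_g$ be the $1$-chain of $G_0$ obtained by projecting the path from $1$ to $g$. Then $x_{\gamma g}=x_\gamma+x_g$ for $\gamma\in\Pi_0$. Define
\[
\Pi:=\{\gamma\in\Pi_0:\|x_\gamma\|=0\}.
\]
The deck group $\Pi_0/\Pi$ of $G\to G_0$ is a vector space over $\F_3$ of dimension at most $\sum_v|v(E)|\leq L^C$. Together with Lemma \ref{lm:Base}, this gives (1).

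For (2), it suffices to prove \eqref{Gap} on $G$ and to apply it to functions with values $\pm1$. Both sides split over the characters of the deck group, so we may assume that $f$ transforms by one character. This character takes values in the cube roots of unity, so $f^3/|f|^2$ descends to $G_0$. The map $z\mapsto z^3/|z|^2$, extended by $0\mapsto0$, is odd and $3$-Lipschitz and preserves the modulus. Hence \eqref{Gap} holds on $G$ with constant $c/9$.

For (3), choose $\varphi$ with $|\varphi(g)-\varphi(g')|^2=\|x_{g'}-x_g\|$. The upper bound is immediate. Suppose that $\|x_{g'}-x_g\|<L/2$, and apply the claim to $x_{g'}-x_g$. The resulting chain $x'$ has fewer than $L$ edges, so it is supported in a forest. It is therefore the chain of a path in $G_0$ from the image of $g$ to that of $g'$. The lift of this path starting at $g$ ends at a point $g''\in\Pi_0g'$ with $\|x_{g''}-x_{g'}\|=0$. So $g''\in\Pi g'$, and $\dist_G(g,g')\leq|x'|\leq2\|x_{g'}-x_g\|$.

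For (4), associate to a pattern $z$ the charge $\nu_z:=\sum_w(z_w-\xi_w(o))\delta_{\lab(w)}$ on $E$, and choose $\psi$ with
\[
|\psi(z)-\psi(z')|^2=\frac1{|\Hcal|}\sum_{h\in\Hcal}|h_*(\nu_z-\nu_{z'})|.
\]
The two estimates follow from Theorem \ref{tm:Sketch}(1) and Lemma \ref{lm:Base}. To prove invariance, let $g'=g\sigma_{ij}$. If $j=0$, then $g'o=go$. If $j=1$, then $\xi(g'o)-\xi(go)$ equals $1$ at $gW_i$, equals $-1$ at $g'W_i$, and vanishes elsewhere. It follows that $\nu_{\xi(go)}=(\pi_3)_*x_g-(\pi_4)_*x_g$. For $\gamma\in\Pi$, the charge $\nu_{\gamma z}-\nu_z=\nu_{\xi(\gamma o)}$ is therefore annihilated by every $h\in\Hcal$. \qed

\subsection{The Orientation Class}
Set $X:=\Pi\backslash\tilde X$. This complex has one $n$-cube for each vertex of $G$ and one $k$-cube for each edge. Give each $n$-cube the standard orientation of $[0,1]^n$. Adjacent cubes induce the same orientation on their common facet. So half the boundary of the sum of all $n$-cubes is an integral cycle in which every $k$-cube has coefficient $\pm1$. Let $\tau\in H_k(X;\F_2)$ be its class.

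\begin{lemma}\label{lm:Weight}
Let $Z\subset X$ be compact and suppose that $\tau$ lies in the image of $H_k(Z;\F_2)$. Then $\mathscr H^k(Z)\geq cN$.
\end{lemma}

\begin{proof}
We may assume that $\mathscr H^k(Z)<\infty$. In each $n$-cube, project radially from an interior point outside $Z$. By the averaging argument of the deformation theorem \cite{FF}, the centres can be chosen so that the image $Z'$ of $Z$ satisfies $\mathscr H^k(Z')\leq C\mathscr H^k(Z)$. We obtain a cellular cycle representing $\tau$, and every $k$-cube occurring in it is contained in $Z'$. This cycle is the sum of all $k$-cubes and the boundary of an $n$-chain $b$ modulo $2$. Its coefficient at the edge $[g,g']$ is $1+b(g)+b(g')$. By Proposition \ref{pp:Cover}(2), at least $cN$ coefficients are non-zero.
\end{proof}

\section{The Cycles}\label{s:Cycles}

Fix a large $R\in\N$ and set
\[
\delta:=R^{-2},\qquad L:=R^7,\qquad r_0:=R/100.
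\]
We use the objects of Section \ref{s:Complex} for this value of $L$.

\subsection{Construction}
We first separate the cubes of $\tilde X$ by thin prisms. Let $\tilde Y\subset\Tcal\times[0,1]^n$ be the union of the cubes $\{g\}\times[0,1]^n$ and the prisms $[g,g\sigma_{ij}]\times\{x_i=j\}$. Set $Y:=\Pi\backslash\tilde Y$. A cell is \textbf{thin} if its first factor is an edge. Collapsing these factors gives cellular maps $\pi:\tilde Y\to\tilde X$ and $\pi:Y\to X$.

For a vertex $a=(g,x)$ of $\tilde Y$, define a vector $\zeta(a)$ with one coordinate for each wall and one for each edge of $\Tcal$. For a wall $w$, set $\zeta_w(a):=\xi_w(\pi(a))$. Orient the edges of $\Tcal$ in a $\Pi$-invariant way. For an edge $\eta$, set $\zeta_\eta(a):=\delta$ if $\eta$ points towards $g$, and $\zeta_\eta(a):=0$ otherwise. These vectors lie in an affine Hilbert space on which $\Pi$ acts by isometries, and
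\[
|\zeta(a)-\zeta(a')|^2=|\xi(\pi(a))-\xi(\pi(a'))|^2+\delta^2\dist_{\Tcal}(g,g').
\]
Since the girth of $G$ exceeds $L$, we have
\begin{equation}\label{Translates}
|\zeta(a)-\zeta(\gamma a)|\geq\delta\sqrt L\geq10R\quad\text{for $\gamma\in\Pi\setminus\{1\}$}.
\end{equation}
Set $\rho(a,a'):=\min_{\gamma\in\Pi}|\zeta(a)-\zeta(\gamma a')|$. This is a metric on the vertex set $Y^0$ of $Y$.

\begin{lemma}\label{lm:u}
There is $u:Y^0\to\R^d$, with $d\leq R^C$ and $|u|\leq CR$, such that
\begin{equation}\label{u}
\min\{\rho(a,a'),R\}\leq|u(a)-u(a')|\leq C\min\{\rho(a,a'),R\}.
\end{equation}
\end{lemma}

\begin{proof}
Define a Hilbertian pseudometric $\rho_0$ on $Y^0$ by
\[
\rho_0(a,a')^2:=|\psi(\xi(\pi(a)))-\psi(\xi(\pi(a')))|^2+\delta^2|\varphi(g)-\varphi(g')|^2.
\]
Then $\rho_0^2\leq2\rho^2$. Suppose that $\rho_0(a,a')\leq R$. By Proposition \ref{pp:Cover}(3), we can choose lifts with $\dist_{\Tcal}(g,g')\leq2|\varphi(g)-\varphi(g')|^2\leq2R^6$. Every wall at which the two patterns differ meets the segment from $g$ to $g'$, so there are at most $3(2R^6+1)\leq L$ such walls. Proposition \ref{pp:Cover}(4) now gives $\rho(a,a')^2\leq2\rho_0(a,a')^2$. So $\min\{\rho,R\}$ and $\min\{\rho_0,R\}$ are comparable. The result follows from Lemma \ref{lm:JL} and Proposition \ref{pp:Cover}(1), after a dilation and a translation.
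\end{proof}

Each cell of $Y$ is a product of oriented intervals. Give it the standard staircase triangulation, and extend $u$ affinely over the simplices. The image of a cell has diameter and mass at most $C$. The image of a thin cell has mass at most $C\delta$, because each of its top-dimensional simplices contains a thin edge.

Let $A$ be the sum of the $n$-cells of $Y$, with the standard orientation on the cubes and any orientation on the prisms. For a face $f=\{x_i=j,\ x_{i'}=j'\}$ of $[0,1]^n$ of codimension two, the edges of $G$ of types $\sigma_{ij}$ and $\sigma_{i'j'}$ form disjoint loops. Orient these loops, and let $\gamma_f$ be their sum. Then $\partial A$ is congruent modulo $2$ to $\Theta:=\sum_f\gamma_f\times f$, so
\[
T_1:=\tfrac12(\partial A-\Theta)
\]
is an integral chain. Both $\Theta$ and $\partial T_1=-\frac12\partial\Theta$ consist of at most $CN$ thin cells, counted with multiplicity, and $\partial T_1=0$ if $k=1$. Since $\pi_*$ annihilates thin cells, the cycle $\pi_*T_1$ represents $\tau$. We define the integral polyhedral cycle
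\[
T:=u_*T_1-\cone(u_*\partial T_1).
\]
Then $2T=\partial(u_*A-\cone(u_*\Theta))$. It follows that
\begin{equation}\label{Upper}
\FI^\circ(2T)\leq CN,\qquad\Mbf(T-u_*T_1)\leq CR\delta N=CN/R.
\end{equation}

Let $U$ be the union of the open balls $B(u(a),r_0)$, $a\in Y^0$. In the remainder of this section we prove the following result:

\begin{proposition}\label{pp:Slice}
Let $S\in\IPrm_{k+1}(\R^d)$ with $\supp S\subset U$, and set $\Gamma:=u_*T_1-\partial S$.
\begin{enumerate}
\item If $k=1$ and $\supp\Gamma$ lies within distance $r<r_0$ of $u(Y^0)$, then $\Mbf(\Gamma)\geq cN/r$.
\item If $k=2$, then $\Mbf(\Gamma)\geq cN$.
\end{enumerate}
\end{proposition}

\subsection{A Covering Space}
We regard $u$ also as a map on $\tilde Y$. Let $a,a'$ be vertices of $\tilde Y$. By \eqref{Translates} and \eqref{u},
\begin{equation}\label{Near}
|\zeta(a)-\zeta(a')|\leq R\quad\Rightarrow\quad|\zeta(a)-\zeta(a')|\leq|u(a)-u(a')|.
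\end{equation}
Moreover, if $|u(a)-u(a')|<R$, then exactly one translate of $\zeta(a')$ lies within distance $R$ of $\zeta(a)$, and all other translates are at distance at least $9R$.

Let $\tilde U$ be the space of pairs $(y,a)$, where $a$ is a vertex of $\tilde Y$ and $|y-u(a)|<r_0$, with $(y,a)$ and $(y,a')$ identified if $|\zeta(a)-\zeta(a')|\leq R$. By \eqref{Near}, this distance is then less than $2r_0$. So we have an equivalence relation, and $\tilde U\to U$ is a principal $\Pi$-covering. We call $a$ an \textbf{anchor} of the point $(y,a)$. Using a vertex of each cell as an anchor, we lift $u$ to an equivariant map $\tilde u:\tilde Y\to\tilde U$.

If $(y,a)$ and $(y',a')$ are joined in $\tilde U$ by a path of length at most $r_0$, then
\begin{equation}\label{Anchors}
|\zeta(a)-\zeta(a')|\leq|u(a)-u(a')|\leq3r_0.
\end{equation}
Indeed, every anchor $b$ along the path satisfies $|u(a)-u(b)|\leq3r_0$. So $|\zeta(a)-\zeta(b)|$ is either at most $3r_0$ or at least $9R$, and this alternative is locally constant along the path.

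\subsection{Curves}
\begin{proof}[Proof of Proposition \ref{pp:Slice}(1)]
For $\gamma\in\Pi$, project to $X$ a path in $\tilde X$ from a vertex $v$ to $\gamma v$. Since $\tilde X$ is simply connected, this defines a homomorphism $\Pi\to H_1(X;\F_2)$. Composing with the monodromy of $\tilde U$ gives a homomorphism $H_1(U;\Z)\to H_1(X;\F_2)$. It sends the class of $u_*T_1$, which is also the class of $\Gamma$, to $\tau$.

Decompose $\Gamma$ into closed polygons of total length $\Mbf(\Gamma)$. A polygon of length $l\leq r$ has trivial monodromy, by \eqref{Anchors} and \eqref{Translates}. We cut a polygon of length $l>r$ into at most $2l/r$ arcs of length at most $r$, and we lift it to $\tilde U$. At each division point $y$, choose an anchor $a$ with $|y-u(a)|\leq r$, taking the last anchor to be the translate of the first by the monodromy. By \eqref{Anchors}, consecutive anchors satisfy $|\zeta(a)-\zeta(a')|\leq3r$. By \eqref{EdgeDist}, their images in $\tilde X$ are joined by at most $9r^2$ edges.

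So $\tau$ is represented by a cycle with at most $18r\Mbf(\Gamma)$ edges. The result follows from Lemma \ref{lm:Weight}.
\end{proof}

\subsection{Surfaces}
For $k=2$, we shall replace $\Gamma$ by at most $C(\Mbf(\Gamma)+1)$ geodesic triangles in $X$, with $C$ independent of $d$. These triangles have bounded area, as in the straightening argument of Gromov and Thurston \cite{Gromov}. Let $\mathcal K$ be the closed convex hull of the vectors $\zeta(a)$.

\begin{lemma}\label{lm:Extension}
Let $P\subset U$ be a finite set containing $u(Y^0)$, and let $\tilde P\subset\tilde U$ be its preimage. There is an equivariant map $F:\tilde P\to\mathcal K$ with $F(\tilde u(a))=\zeta(a)$ for all vertices $a$, and with
\[
|F(\tilde y)-F(\tilde y')|\leq2|y-y'|
\]
whenever $\tilde y,\tilde y'\in\tilde P$ lie over $y,y'$ and are joined by a path of length at most $r_0$.
\end{lemma}

\begin{proof}
Choose an anchor for each point of $\tilde P$ equivariantly, taking $a$ for $\tilde u(a)$. The separation of two points is the distance between the $\zeta$-images of their chosen anchors. By \eqref{Anchors}, it suffices to obtain the estimate for all pairs of separation at most $R$. By \eqref{Near}, it holds for the points $\tilde u(a)$. We add one orbit at a time. Notice that the estimate forces each value of $F$ to lie within $2r_0$ of the $\zeta$-image of the chosen anchor.

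Let $\tilde y$ be a new point. The points already treated whose separation from $\tilde y$ is at most $R/2$ have mutual separation at most $R$, and they project injectively to $\R^d$. Kirszbraun's theorem gives a value $F(\tilde y)\in\mathcal K$ which satisfies the estimate with all of them. In particular, this value lies within $2r_0$ of the $\zeta$-image of the anchor of $\tilde y$. If a treated point $\tilde y'$ has separation $\varrho\in(R/2,R]$ from $\tilde y$, then \eqref{Near} gives
\[
|F(\tilde y)-F(\tilde y')|\leq\varrho+4r_0\leq2(\varrho-2r_0)\leq2|y-y'|.
\]
Extend $F$ to the orbit of $\tilde y$ by equivariance. By \eqref{Translates}, there is no condition between two points of this orbit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:Slice}(2)]
Set $K:=u(Y)\cup\supp S$, and let $\tilde K$ be its preimage in $\tilde U$. Triangulate $K$ with simplices of diameter at most $1$, in such a way that $S$ and $\Gamma$ are simplicial chains and the image of every cell of $Y$ is a subcomplex. We can additionally ensure that
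\begin{equation}\label{Fat}
\sum_{\text{triangles }\Delta\subset\supp\Gamma}(\diam\Delta)^2\leq4\Mbf(\Gamma)+1.
\end{equation}
To see this, cut each triangle of $\supp\Gamma$ by a square grid of small mesh $h$, and halve the squares lying in its interior. Subdivide all remaining cells by coning, in order of increasing dimension. The pieces along the boundaries of the original triangles yield $O(1/h)$ triangles of diameter $O(h)$, and their contribution tends to zero with $h$. Let $F$ be given by Lemma \ref{lm:Extension} for the vertex set of $K$.

\smallskip
\emph{Step 1: Random patterns.} Let $\vartheta:[0,1]\to[0,\pi/2]$ be equal to $0$ on $[0,1/4]$, equal to $\pi/2$ on $[3/4,1]$, and affine in between. For a vertex $\tilde y$ of $\tilde K$, let $\mu_{\tilde y}$ be the law of the random pattern whose coordinates are independent, with $z_w=1$ having probability $\sin^2\vartheta(F_w(\tilde y))$. This law has finite support. For two vertices we have
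\[
\sum_z\sqrt{\mu_{\tilde y}(z)\mu_{\tilde y'}(z)}=\prod_w\cos\bigl(\vartheta(F_w(\tilde y))-\vartheta(F_w(\tilde y'))\bigr)\geq1-C|F(\tilde y)-F(\tilde y')|^2.
\]
So, if the vertices are adjacent, the Cauchy--Schwarz inequality gives
\begin{equation}\label{TV}
\|\mu_{\tilde y}-\mu_{\tilde y'}\|_1\leq2\|\sqrt{\mu_{\tilde y}}-\sqrt{\mu_{\tilde y'}}\|_2\leq C|y-y'|.
\end{equation}

We claim that $\psi$ is injective on the union of the supports of the $\mu_{\tilde y}$, as $\tilde y$ ranges over the vertices of one simplex. Let $a=(g,x)$ be an anchor of one of these vertices. Then $|F(\tilde y)-\zeta(a)|\leq R$ for all of them. A pattern in $\supp\mu_{\tilde y}$ can differ from $\xi(\pi(a))$ only at walls $w$ with $|F_w(\tilde y)-\zeta_w(a)|>1/4$. There are at most $16R^2$ such walls.

Let $w$ be one of them, and let $\eta$ be an edge on the segment of $\Tcal$ from $g$ to $w$. The function $\xi_w$ is constant on the side of $\eta$ containing $g$. Hence
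\[
\delta\,|f_w-\zeta_w(a)|\leq|f_\eta-\zeta_\eta(a)|
\]
whenever $f=\zeta(b)$ for a vertex $b$. Both sides are affine functions of $f\in\mathcal K$, so the inequality holds for $f=F(\tilde y)$. Each such edge therefore contributes at least $\delta^2/16$ to $|F(\tilde y)-\zeta(a)|^2$. It follows that $\dist_{\Tcal}(g,w)\leq16R^6\leq L/2$. Since $32R^2\leq L$, the claim follows from Proposition \ref{pp:Cover}(4).

The measure $\psi_*\mu_{\tilde y}$ depends only on the vertex $y$ of $K$, because $\psi$ is $\Pi$-invariant. Apply Lemma \ref{lm:Coupling} to these measures. By \eqref{Fat} and \eqref{TV}, there is an outcome $(\omega_y)_y$ for which at most $C(\Mbf(\Gamma)+1)$ triangles of $\supp\Gamma$ carry three distinct values. Let $z(\tilde y)$ be the unique pattern in $\supp\mu_{\tilde y}$ with $\psi(z(\tilde y))=\omega_y$. The map $z$ is equivariant. By the claim, adjacent vertices with the same value of $\omega$ receive the same pattern.

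\smallskip
\emph{Step 2: Straightening.} We now use the $\mathrm{CAT}(-1)$ metric on $\tilde X$. For a pattern $z$, the vertices $v$ which minimise $|\xi(v)-z|$ form a non-empty set, which is bounded by \eqref{EdgeDist}. Let $\chi(z)$ be its circumcentre \cite[II.2.7]{BH}. Then $\chi$ is equivariant, and $\chi(\xi(v))=v$ for every vertex $v$.

Define an equivariant continuous map $\tilde\theta:\tilde K\to\tilde X$, one orbit of simplices at a time. Send a vertex $\tilde y$ to $\chi(z(\tilde y))$, and send edges to geodesics. If two vertices of a triangle have the same pattern, map the triangle into the geodesic which contains the image of its boundary. For the other triangles we use Reshetnyak's majorisation theorem (see \cite{AKP}): A geodesic triangle in a $\mathrm{CAT}(-1)$ space is filled by a $1$-Lipschitz image of its solid hyperbolic comparison triangle. This image has bounded area. Finally, extend over the $3$-simplices using the contractibility of $\tilde X$. The induced map $\theta:K\to X$ satisfies
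\begin{equation}\label{Area}
\mathscr H^2(\theta(\supp\Gamma))\leq C(\Mbf(\Gamma)+1).
\end{equation}

\smallskip
\emph{Step 3: The homology class.} Let $J\subset Y$ be the union of the thin edges, and let $X^0$ be the vertex set of $X$. Consider a thin edge of $\tilde Y$ with an endpoint $a$. At every vertex of $\tilde K$ on its image under $\tilde u$, we have $|F-\zeta(a)|\leq C\delta<1/4$. So the pattern at this vertex is $\xi(\pi(a))$. It follows that $\tilde\theta\circ\tilde u=\pi$ on all thin edges. The geodesic homotopy between these two equivariant maps shows that $\theta\circ u$ is homotopic to $\pi$ relative to $J$.

The chain $T_1$ is a cycle relative to $J$, and $[\Gamma]=u_*[T_1]$ in $H_2(K,u(J);\F_2)$. Therefore
\[
\theta_*[\Gamma]=\pi_*[T_1]=\tau\quad\text{in $H_2(X,X^0;\F_2)=H_2(X;\F_2)$}.
\]
So Lemma \ref{lm:Weight} applies to $\theta(\supp\Gamma)\cup X^0$. Since $N\geq L$ is large, the result follows from \eqref{Area}.
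\end{proof}

\section{Proofs of the Main Results}\label{s:Proofs}

\begin{proof}[Proof of Theorem \ref{tm:Log} and of Theorem \ref{tm:Power} for $k=2$]
Let $T$ be the cycle of Section \ref{s:Cycles}, and take an integral polyhedral chain $S$ with $\partial S=T$. Choose a polyhedral norm $|\cdot|'$ on $\R^d$ with $\frac12|\cdot|\leq|\cdot|'\leq|\cdot|$, and set
\[
f(y):=\min_{a\in Y^0}|y-u(a)|'.
\]
The function $f$ is piecewise affine and $1$-Lipschitz. It is bounded on $u(Y)$ by an absolute constant $C_1$. For almost every $r\in(C_1,r_0/4)$, the chain $S_r:=S\llcorner\{f\leq r\}$ is integral, polyhedral, and supported within distance $2r$ of $u(Y^0)$. Its boundary is
\[
\partial S_r=u_*T_1+(T-u_*T_1)\llcorner\{f\leq r\}+\langle S,f,r\rangle.
\]
We apply Proposition \ref{pp:Slice} to $S_r$. If $k=1$, then $T=u_*T_1$, and we obtain $\Mbf(\langle S,f,r\rangle)\geq cN/r$. If $k=2$, we use \eqref{Upper} to obtain $\Mbf(\langle S,f,r\rangle)\geq cN-CN/R$. Since $\int\Mbf(\langle S,f,r\rangle)\,\mathrm dr\leq\Mbf(S)$ by \cite[4.2.1]{Federer69}, we conclude for large $R$ that
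\[
\FI^\circ(T)\geq\begin{cases}cN\log R&\text{if $k=1$},\\ cNR&\text{if $k=2$}.\end{cases}
\]
On the other hand, $\FI^\circ(2T)\leq CN$ by \eqref{Upper}, and the ambient dimension is at most $R^{C_2}$ for an absolute constant $C_2$.

Filling norms do not change when the ambient space is enlarged, because orthogonal projections do not increase mass. For large $d$, the result therefore follows by taking $R:=\lfloor d^{1/C_2}\rfloor$ and $\alpha:=1/C_2$. For the remaining values of $d$, we decrease $c$ and use the fact that $\FI^\circ(2T)\leq2\FI^\circ(T)$ for every cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Power} for $k\geq3$]
Let $\Lambda(k,d)$ be the supremum of $\FI^\circ(T)/\FI^\circ(2T)$ over the non-zero cycles $T\in\IPrm_k(\R^d)$. It suffices to show that $\Lambda(k+1,d+1)\geq\Lambda(k,d)$, since then $\Lambda(k,d)\geq\Lambda(2,d-k+2)$.

Take such a cycle $T$. Choose integral polyhedral chains $S,Q,Z$ with $\partial S=T$, $\partial Q=2T$, and $\partial Z=2S-Q$. For $l>0$, set $T_l:=\partial([\![0,l]\!]\times S)$. Slicing a filling of $T_l$ by the first coordinate gives $\FI^\circ(T_l)\geq l\cdot\FI^\circ(T)$. On the other hand,
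\[
2T_l=\partial\bigl([\![0,l]\!]\times Q+(\delta_l-\delta_0)\times Z\bigr),
\]
so $\FI^\circ(2T_l)\leq l\,\Mbf(Q)+2\Mbf(Z)$. The claim follows after letting $l\to\infty$ and taking the infimum over $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:Main}]
Rescale the cycle $T$ of Theorem \ref{tm:Power} or Theorem \ref{tm:Log} so that it lies in $K$. Choose an integral polyhedral chain $Q$ with $\partial Q=2T$ and $\Mbf(Q)\leq2\FI^\circ(2T)$. Then $\FI^\circ(T)\geq\Lambda\Mbf(Q)/2$.

Projecting $Q/2$ onto $K$ shows that $\FN^\circ(T)$ and $\FN_K(T)$ are at most $\Mbf(Q)/2$. If $S\in\Irm_{k+1}(K)$, then $S+\cone(T-\partial S)$ fills $T$, so $\FI_K(T)\geq\FI^\circ(T)$. This gives (1).

If $Q-2S$ is a cycle and $S$ is integral, then $\partial S=T$. Hence $\Mbf(Q-2S)\geq2\FI^\circ(T)-\Mbf(Q)$, which gives (2).

For (3), take $S_0:=\delta_1\times Q/2$, whose variation is $\Mbf(Q)/2$ by \cite[Lemma 2.5]{BRT}. The spatial projection of an integral trajectory $S$ from $0$ to $T$ is an integral filling of $T$, and its mass is at most $\Var(S)$ by \cite[Lemma 2.6]{BRT}. The result follows.
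\end{proof}

\begin{thebibliography}{99}
\bibitem{AKP} S. Alexander, V. Kapovitch, and A. Petrunin, \emph{Alexandrov Geometry: Foundations}, Amer. Math. Soc., 2024.
\bibitem{Almgren} F. Almgren, Optimal isoperimetric inequalities, \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{AB} S. Arora and B. Barak, \emph{Computational Complexity: A Modern Approach}, Cambridge Univ. Press, 2009.
\bibitem{AS} S. Arora and S. Safra, Probabilistic checking of proofs: a new characterization of NP, \emph{J. ACM} 45 (1998).
\bibitem{AGS} G. Arzhantseva, E. Guentner, and J. \v{S}pakula, Coarse non-amenability and coarse embeddings, \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{ShortCode} B. Barak, P. Gopalan, J. H{\aa}stad, R. Meka, P. Raghavendra, and D. Steurer, Making the long code shorter, \emph{SIAM J. Comput.} 44 (2015).
\bibitem{BSS} E. Ben-Sasson and M. Sudan, Robust locally testable codes and products of codes, \emph{Random Structures Algorithms} 28 (2006).
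\bibitem{BRT} P. Bonicatto, F. Rindler, and H. Turnbull, On the strict approximation of currents and space-time trajectories, arXiv:2610.29981.
\bibitem{BV} J. Bourgain and P. P. Varj\'u, Expansion in $\mathrm{SL}_d(\Z/q\Z)$, $q$ arbitrary, \emph{Invent. Math.} 188 (2012).
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Arcata} J. E. Brothers (ed.), Some open problems in geometric measure theory and its applications suggested by participants of the 1984 AMS summer institute, \emph{Proc. Sympos. Pure Math.} 44 (1986).
\bibitem{Federer69} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Federer74} H. Federer, Real flat chains, cochains and variational problems, \emph{Indiana Univ. Math. J.} 24 (1974).
\bibitem{FF} H. Federer and W. H. Fleming, Normal and integral currents, \emph{Ann. of Math.} 72 (1960).
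\bibitem{GMRT} L. Gennaioli, L. Marinucci, F. Rindler, and H. Turnbull, Normal and integral filling norms, arXiv:2612.18885.
\bibitem{GVZ} P. Gopalan, S. Vadhan, and Y. Zhou, Locally testable codes and Cayley graphs, \emph{Proc. ITCS} (2014).
\bibitem{Gromov} M. Gromov, Volume and bounded cohomology, \emph{Publ. Math. IH\'ES} 56 (1982).
\bibitem{Holenstein} T. Holenstein, Parallel repetition: simplification and the no-signaling case, \emph{Theory Comput.} 5 (2009).
\bibitem{JL} W. B. Johnson and J. Lindenstrauss, Extensions of Lipschitz mappings into a Hilbert space, \emph{Contemp. Math.} 26 (1984).
\bibitem{KTS} I. Kalev and A. Ta-Shma, Unbalanced expanders from multiplicity codes, \emph{Proc. APPROX/RANDOM} (2022), Article 12.
\bibitem{KT02} J. Kleinberg and \'E. Tardos, Approximation algorithms for classification problems with pairwise relationships, \emph{J. ACM} 49 (2002).
\bibitem{MVW} C. R. Matthews, L. N. Vaserstein, and B. Weisfeiler, Congruence properties of Zariski-dense subgroups I, \emph{Proc. London Math. Soc.} 48 (1984).
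\bibitem{Morgan} F. Morgan, Area-minimizing currents bounded by higher multiples of curves, \emph{Rend. Circ. Mat. Palermo} 33 (1984).
\bibitem{Sageev} M. Sageev, Ends of group pairs and non-positively curved cube complexes, \emph{Proc. London Math. Soc.} 71 (1995).
\bibitem{White} B. White, The least area bounded by multiples of a curve, \emph{Proc. Amer. Math. Soc.} 90 (1984).
\bibitem{LCYoung} L. C. Young, Some extremal questions for simplicial complexes V. The relative area of a Klein bottle, \emph{Rend. Circ. Mat. Palermo} 12 (1963).
\bibitem{RYoung} R. Young, Quantitative nonorientability of embedded cycles, \emph{Duke Math. J.} 167 (2018).
\end{thebibliography}

\end{document}
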